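# Cross products without projections for quantum groups in braided categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Majid–Radford theorem for quantum braided groups, due to Bespalov, presents $H$ as a cross product $A\ltimes B$ when an epimorphism $p:H\to A$ has a section compatible with the quasitriangular structures. We remove the assumption that a section is given, for Hopf algebras in a complex braided fusion category and $p$ with nilpotent kernel. After a twist, a compatible section exists if and only if transparent $A$-modules remain transparent over $H$. This is automatic for semisimple $A$. The factor $B$ is then an exterior algebra with an exponential quasitriangular structure. We also classify all braided finite tensor categories with the Chevalley property in terms of braided fusion categories.

## 1. Introduction

Radford [R] showed that a split epimorphism of Hopf algebras $p:H\to A$ gives a decomposition $H\simeq A\ltimes B$. Majid recognized $B$ as a Hopf algebra in the category of crossed modules and developed bosonization [Ma]. Bespalov [B] carried this theory over to braided categories and proved a quasitriangular version [B, Theorem 6.1.3]: if $p$ and its section $i$ form a *quantum group projection*, then $H$ is the bosonization of a quantum braided group $B$ in $A$-modules. For ordinary quantum groups the hypothesis says that $i$ is a Hopf algebra section and

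$$(H\otimes p)\circ\mathcal R_H=(i\otimes A)\circ\mathcal R_A,\qquad (p\otimes H)\circ\mathcal R_H=(A\otimes i)\circ\mathcal R_A. \tag{1}$$

Later versions of the theorem allow weaker splittings [BD] or Hopf monads [BLV], but some splitting is still assumed. It is known to be automatic in a few cases. A factorizable quotient splits off after a twist [Sch], [WZ]. If the radical of a finite-dimensional $H$ is a Hopf ideal (the *Chevalley property*), there is a bicolinear algebra section, which need not be comultiplicative [AMS]. If such an $H$ is triangular, it is a twist of a modified supergroup algebra [AEG]. Analogous results hold for pointed braided categories with a fiber functor [BN] and for quasisymmetric categories [EG]. Integral braided categories of finite representation type with the Chevalley property are treated in [Y].

In this paper only $p$ is given. Let $H$ be a Hopf algebra in a braided fusion category over $\mathbb C$ whose modules are braided, and let $p$ have nilpotent kernel. We prove that, after a twist of $H$, the morphism $p$ belongs to a quantum group projection exactly when every transparent $A$-module is transparent over $H$ (Theorem 5.2.1). The condition always holds when $A$-modules are semisimple. We also determine the second factor: $B$ is the exterior algebra of an odd transparent module $V$, and $\mathcal R_B=\exp t$ with $t:\underline1\to V\otimes V$. In particular, every finite-dimensional quasitriangular Hopf algebra with the Chevalley property is a twist of $(H/\operatorname{Rad}H)\ltimes\Lambda(V)$.

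The proof takes place in braided finite tensor categories and needs neither a fiber functor nor integrality. It shows that those with the Chevalley property are classified by triples $(\mathcal A,V,t)$, where $\mathcal A$ is any braided fusion category (Theorem 4.2.1). The classifications of [AEG], of [BN] and of the finite case of [EG] correspond to symmetric or pointed $\mathcal A$.

The main step recovers a braided tensor category from a finite subcategory and its centralizer. This idea is Müger's [Mü]. It was extended to non-degenerate non-semisimple categories in [LW], and to fusion categories over a symmetric base in [DNO]. We need a version in which the subcategory may be both degenerate and non-semisimple, and we derive it from Shimizu's double centralizer theorem [Sh]. It reduces the existence of a projection to the case of a symmetric quotient, for an arbitrary kernel and in any characteristic (Theorem 3.3.1). For a nilpotent kernel, the symmetric case is then settled by the theorem of Etingof and Gelaki [EG].

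Our setting is narrower than that of [B], where categories need not be linear. Examples show that the twist, the nilpotency and the characteristic zero cannot be dispensed with.

The paper is arranged as follows. Section 2 contains notation and the quoted results. Section 3 deals with centralizers and projections. In Section 4 we treat subcategories containing all simple objects. Section 5 returns to Hopf algebras.

## 2. Preliminaries

**2.1.** The ground field is algebraically closed. It is $\mathbb C$ in 2.3 and in Sections 4 and 5. We use the terminology of [EGNO]. Thus a tensor category is locally finite, abelian and rigid, with simple unit $\underline1$. A tensor functor is linear, exact and monoidal, hence faithful. A tensor subcategory is full and closed under direct sums, subquotients, tensor products and duals. In a finite tensor category, tensor subcategories are finite and projective objects are injective.

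Associativity constraints are suppressed. As in [B], the dual $X^\vee$ comes with $\cup:X\otimes X^\vee\to\underline1$ and $\cap:\underline1\to X^\vee\otimes X$. The dual on the other side is ${}^\vee X$.

In a category with braiding $c$, objects $X$ and $Y$ *centralize* each other if $c_{Y,X}\circ c_{X,Y}=\mathrm{id}$. The objects centralizing a subcategory $\mathcal S$ form a tensor subcategory $\mathcal S'$. An object is *transparent* if it centralizes all objects. The transparent objects form the *Müger center*.

**2.2.** We use four known results.

**(F1)** The center $\mathcal Z(\mathcal A)$ of a finite tensor category is a braided finite tensor category with trivial Müger center. Every tensor subcategory $\mathcal S\subset\mathcal Z(\mathcal A)$ satisfies $\mathcal S''=\mathcal S$. See [EGNO, §8.6] and [Sh, Theorems 1.1 and 4.9].

**(F2)** In characteristic zero the center of a fusion category is semisimple [ENO].

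**(F3)** Let $\mathcal P$ be a full monoidal subcategory of a tensor category $\mathcal D$, closed under duals, such that every object of $\mathcal D$ is a quotient of an object of $\mathcal P$. For any tensor category $\mathcal T$, restriction is an equivalence from tensor functors $\mathcal D\to\mathcal T$ to faithful linear monoidal functors $\mathcal P\to\mathcal T$. This is Coulembier's theorem [CEOP, Theorem 2.2.1], applied to the closure of $\mathcal P$ under sums and summands.

**(F4)** A braided tensor category over $\mathbb C$ is *quasisymmetric* if any two simple objects centralize each other. By the main theorem of [EG], such a category of exponential growth, in particular a finite one, is braided equivalent to a category of the following form. Let $G$ be an affine supergroup scheme, and let $u\in G$, $u^2=1$, induce the parity automorphism of $G$. The objects are the finite-dimensional representations of $G$ on which $u$ acts as parity, with the usual tensor product. The braiding is the super flip composed with $\exp t$, and the associativity constraint is $\Phi(2t_{12},2t_{23})$. Here $\Phi$ is a Drinfel'd associator and $t$ is a nilpotent invariant supersymmetric 2-tensor on $\operatorname{Lie}G$.

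**2.3.** Let $\mathcal A$ be a braided finite tensor category. Call a transparent object $V$ *odd* if its symmetric powers $S^nV$ vanish for large $n$. Then
$$\Lambda(V):=\bigoplus_{n\ge0}S^nV,$$
with $V$ primitive, is a transparent, commutative and cocommutative Hopf algebra in $\mathcal A$. For a purely odd super vector space it is the exterior algebra.

Let $t:\underline1\to V\otimes V$ be *symmetric*, that is, $c_{V,V}\circ t=t$. For right $\Lambda(V)$-modules $M$ and $N$ put
$$t_{M,N}:=(\mu_M\otimes\mu_N)\circ(M\otimes c_{N,V}\otimes V)\circ(M\otimes N\otimes t).$$
Both $c_{M,N}$ and $t_{M,N}$ are module morphisms. The operators $t_{ij}$ on a triple product are nilpotent and commute. Moreover $t_{L\otimes M,N}=t_{13}+t_{23}$ and $t_{L,M\otimes N}=t_{12}+t_{13}$. Therefore $c_{M,N}\circ\exp t_{M,N}$ is a braiding on the category of modules.

We denote this braided finite tensor category by $\mathcal A(V,t)$. It is the category of modules over the quantum braided group $(\Lambda(V),\exp t)$ in the sense of [B, 2.6]. It contains $\mathcal A$ as the trivial modules, and
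$$t_{M,X}=0,\qquad t_{X,M}=0\qquad\text{for }X\in\mathcal A. \tag{2}$$

## 3. Centralizers and projections

Throughout this section $\mathcal D$ is a braided tensor category, not necessarily finite, and $\mathcal A$ is a finite tensor subcategory. We put
$$\mathcal K:=\mathcal A'\subset\mathcal D,\qquad \mathcal E:=\mathcal A\cap\mathcal K .$$
Thus $\mathcal E$ is the Müger center of $\mathcal A$.

**3.1.** Let $\mathcal Z$ be the category of pairs $(W,\sigma)$, where $W\in\mathcal D$ and $\sigma_X:W\otimes X\to X\otimes W$ is a half-braiding defined for $X\in\mathcal A$. It is abelian and monoidal, and its forgetful functor is exact and faithful. The pairs with $W\in\mathcal A$ form $\mathcal Z(\mathcal A)$.

There are two exact monoidal functors $\mathcal D\to\mathcal Z$:
$$Y\mapsto Y_+:=(Y,c_{Y,-}),\qquad Y\mapsto Y_-:=(Y,c_{-,Y}^{-1}).$$
By naturality of $c$, a subquotient of $Y_+$ has the form $W_+$, and a subquotient of $Y_-$ has the form $W_-$. We have $W_+=W_-$ exactly when $W\in\mathcal K$.

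LEMMA 3.1.1. *For any $Y\in\mathcal D$ there are a subobject $Z\subset(Y^\vee)_-\otimes Y_+$ lying in $\mathcal Z(\mathcal A)$ and an epimorphism $Y_-\otimes Z\to Y_+$.*

*Proof.* Let $W^{\mathcal A}$ denote the largest subobject of $W\in\mathcal D$ lying in $\mathcal A$. For $T,X\in\mathcal A$, a morphism $T\to X\otimes W$ corresponds to a morphism ${}^\vee X\otimes T\to W$, which factors through $W^{\mathcal A}$. Hence $(X\otimes W)^{\mathcal A}=X\otimes W^{\mathcal A}$, and likewise $(W\otimes X)^{\mathcal A}=W^{\mathcal A}\otimes X$. So every half-braiding on $W$ restricts to $W^{\mathcal A}$.

Take $Z=(Y^\vee\otimes Y)^{\mathcal A}$ and restrict $\cup\otimes Y$ to $Y_-\otimes Z$. Since $\cap$ factors through $Z$, this morphism has a section in $\mathcal D$. So it is an epimorphism. $\square$

THEOREM 3.1.2. *An object $Y\in\mathcal D$ centralizes $\mathcal E$ if and only if it is a quotient of $X\otimes N$ for some $X\in\mathcal A$ and $N\in\mathcal K$.*

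*Proof.* Both $\mathcal A$ and $\mathcal K$ centralize $\mathcal E$, which gives the "if" part.

For the converse we first work in $\mathcal Z(\mathcal A)$. The double braidings of $(W,\sigma)$ with $X_+$ and $X_-$ are $c_{X,W}\circ\sigma_X$ and $c_{W,X}^{-1}\circ\sigma_X$. Hence $(\mathcal A_+)'=\mathcal A_-$ and $(\mathcal A_-)'=\mathcal A_+$. The subquotients of the objects $X'_-\otimes X_+$, with $X,X'\in\mathcal A$, form a tensor subcategory $\mathcal S$, and
$$\mathcal S'=\mathcal A_+\cap\mathcal A_-=\mathcal E_+ .$$
By (F1), $\mathcal S=(\mathcal E_+)'$.

Let $Y$ centralize $\mathcal E$, and take $Z$ from Lemma 3.1.1. The half-braiding of $(Y^\vee)_-\otimes Y_+$ with $T\in\mathcal E$ equals $c^{-1}_{T,Y^\vee\otimes Y}$. So that of $Z$ equals $c_{T,Z}^{-1}$, and $Z\in(\mathcal E_+)'=\mathcal S$.

The projective cover of $Z$ in $\mathcal S$ is a subquotient of some $X'_-\otimes X_+$. Being projective and injective in $\mathcal S$, it is a direct summand. Thus $Z$ is a quotient of $X'_-\otimes X_+$, and we obtain an epimorphism in $\mathcal Z$
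$$f:(Y\otimes X')_-\otimes X_+\to Y_+ .$$

By duality $f$ corresponds to a morphism $(Y\otimes X')_-\to(Y\otimes{}^\vee X)_+$. Its image is at once $N_-$ and $N_+$, where $N$ is the underlying object. So $N\in\mathcal K$. Since $f$ factors through $N\otimes X\simeq X\otimes N$, this object maps onto $Y$. $\square$

PROPOSITION 3.1.3. *Let the characteristic be zero. If a fusion subcategory $\mathcal F\subset\mathcal D$ centralizes all simple objects of $\mathcal D$, then it is transparent in $\mathcal D$.*

*Proof.* Form $\mathcal Z$ and apply Lemma 3.1.1 with $\mathcal F$ in place of $\mathcal A$. Now $S_+=S_-$ for every simple $S$. A composition series of $Y$ therefore filters $(Y^\vee)_-\otimes Y_+$ by objects $(Y^\vee\otimes S)_-$. So all composition factors of $Z$ have the form $W_-$.

By (F2) the object $Z$ is semisimple, so it has this form itself. Then so does the quotient $Y_+$ of $Y_-\otimes Z$. Hence $Y$ centralizes $\mathcal F$. $\square$

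**3.2.** Next we glue functors defined on $\mathcal A$ and on $\mathcal K$. We say that a monoidal functor $F$ *preserves* $c_{X,Y}$ if its monoidal structure identifies $F(c_{X,Y})$ with $c_{FX,FY}$.

THEOREM 3.2.1. *Suppose that $\mathcal E$ is transparent in $\mathcal D$. Let $\mathcal T$ be a braided tensor category, $P:\mathcal A\to\mathcal T$ a braided tensor functor and $Q:\mathcal K\to\mathcal T$ a tensor functor. Assume that*

- *$P$ and $Q$ are monoidally isomorphic on $\mathcal E$;*
- *$P(\mathcal A)$ centralizes $Q(\mathcal K)$;*
- *$Q$ preserves $c_{N,T}$ for $N\in\mathcal K$, $T\in\mathcal E$.*

*Then $P$ and $Q$ extend, up to monoidal isomorphism, to a tensor functor $F:\mathcal D\to\mathcal T$ which preserves $c_{X,Y}$ and $c_{Y,X}$ for $X\in\mathcal A$, $Y\in\mathcal D$. If $Q$ is braided, so is $F$.*

*Suppose further that $P$ is an equivalence onto a tensor subcategory $\mathcal A_1$ whose Müger center is transparent in $\mathcal T$, and that $Q$ is an equivalence onto $\mathcal A_1'$. Then $F$ is an equivalence.*

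*Proof.* We identify $P$ with $Q$ on $\mathcal E$. Let $\mathcal P$ have as objects the pairs $(X,N)\in\mathcal A\times\mathcal K$, and as morphisms all morphisms $X\otimes N\to X'\otimes N'$ in $\mathcal D$. Pairs are tensored componentwise, and morphisms are tensored by means of the isomorphisms
$$X_1\otimes c_{N_1,X_2}\otimes N_2:\ X_1\otimes N_1\otimes X_2\otimes N_2\to X_1\otimes X_2\otimes N_1\otimes N_2. \tag{3}$$
Then $\mathcal P$ is equivalent to a full monoidal subcategory of $\mathcal D$ closed under duals. By Theorem 3.1.2, (F3) applies to it. So it suffices to construct a faithful linear monoidal functor on $\mathcal P$. Put $F(X,N):=PX\otimes QN$.

*Morphisms.* A *presentation* of $h:X\otimes N\to X'\otimes N'$ is an expression
$$h=(X'\otimes g)\circ(f\otimes N),\qquad f:X\to X'\otimes T,\quad g:T\otimes N\to N',\quad T\in\mathcal E .$$
By duality $h$ corresponds to $\hat h:{}^\vee X'\otimes X\to N'\otimes{}^\vee N$, and presentations correspond to factorizations $\hat h=\hat g\circ\hat f$ through objects of $\mathcal E$. The source of $\hat h$ is in $\mathcal A$ and its target is in $\mathcal K$. So its image is in $\mathcal E$, and a presentation exists. Define
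$$F(h):=(PX'\otimes Qg)\circ(Pf\otimes QN).$$

By duality $F(h)$ corresponds to $Q\hat g\circ P\hat f$. Since $P=Q$ on $\mathcal E$, this composite does not change when we replace $T$ by its subobject $\operatorname{im}\hat f$, and then by the quotient $\operatorname{im}\hat h$ of the latter. Hence $F(h)$ is independent of the presentation. Taking direct sums of presentations shows that it is linear in $h$.

For $T=\operatorname{im}\hat h$, the morphism $P\hat f$ is epic and $Q\hat g$ is monic. So $F(h)\ne0$ whenever $h\neq0$.

*Composition.* If $(f',g')$ presents $h'$ through $T'$, then $h'\circ h$ is presented through $T'\otimes T$ by $(f'\otimes T)\circ f$ and $g'\circ(T'\otimes g)$. The same formula holds in $\mathcal T$. So $F$ is a faithful linear functor.

*Tensor products.* Let $(f_i,g_i)$ present $h_i$ through $T_i$, for $i=1,2$. Conjugate $h_1\otimes h_2$ by (3) and use naturality. The two crossings of $N_1$ with $X_2'$ cancel, and there remains the presentation through $T_1\otimes T_2$ given by
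$$f=(X_1'\otimes c_{T_1,X_2'}\otimes T_2)\circ(f_1\otimes f_2),\qquad g=(g_1\otimes g_2)\circ(T_1\otimes c_{N_1,T_2}^{-1}\otimes N_2).$$
The same computation holds in $\mathcal T$, and the two crossings that occur are preserved by $P$ and $Q$ respectively. Hence the isomorphisms $PX_1\otimes c_{QN_1,PX_2}\otimes QN_2$ are natural on $\mathcal P$. By the hexagon identities they make $F$ monoidal. Now (F3) extends $F$ to $\mathcal D$.

*Braidings.* Let $X\in\mathcal A$ and $N\in\mathcal K$. By construction $F$ preserves $c_{N,X}$. It preserves $c_{X,N}=c_{N,X}^{-1}$ because $PX$ centralizes $QN$. Since $P$ is braided, $F$ preserves $c_{X,Y}$ and $c_{Y,X}$ for $Y=X'\otimes N$. By naturality the same holds for quotients of such objects, that is, for all $Y$. If $Q$ is braided, this argument applies to every pair of objects.

*Equivalence.* Under the last hypothesis, $P$ identifies $\mathcal E$ with the Müger center of $\mathcal A_1$. Let $\mathcal P_1$ be the category of pairs for $\mathcal A_1\subset\mathcal T$. Every presentation in $\mathcal P_1$ comes from one in $\mathcal P$, so $F:\mathcal P\to\mathcal P_1$ is a monoidal equivalence. By (F3) its quasi-inverse extends to a quasi-inverse $\mathcal T\to\mathcal D$. $\square$

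**3.3.** The following notion expresses conditions (1) in terms of the restriction of modules along $i$.

DEFINITION 3.3.1. A *projection* of $\mathcal D$ onto $\mathcal A$ is a tensor functor $\mathcal D\to\mathcal A$ which is monoidally isomorphic to the identity on $\mathcal A$ and preserves $c_{X,Y}$ and $c_{Y,X}$ for all $X\in\mathcal A$, $Y\in\mathcal D$.

THEOREM 3.3.1. *There is a projection of $\mathcal D$ onto $\mathcal A$ if and only if $\mathcal E$ is transparent in $\mathcal D$ and there is a projection of $\mathcal K$ onto $\mathcal E$.*

*Proof.* Let $F$ be a projection. Since $F$ is faithful, $X\in\mathcal A$ centralizes $Y\in\mathcal D$ if and only if it centralizes $FY$. Hence $\mathcal E$ is transparent in $\mathcal D$, and $F(\mathcal K)\subset\mathcal E$.

For the converse apply Theorem 3.2.1 with $\mathcal T=\mathcal A$, with $P$ the identity, and with $Q$ the projection of $\mathcal K$. $\square$

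## 4. Cross products by exterior algebras

**4.1.** Now let $\mathcal D$ be a braided finite tensor category over $\mathbb C$, and let $\mathcal A$ be a tensor subcategory containing all simple objects of $\mathcal D$. We keep the notation $\mathcal K$ and $\mathcal E$.

LEMMA 4.1.1. *There are an odd object $V\in\mathcal E$, a symmetric $t:\underline1\to V\otimes V$ and a braided equivalence $\mathcal K\simeq\mathcal E(V,t)$ identical on $\mathcal E$.*

*Proof.* The simple objects of $\mathcal K$ lie in $\mathcal E$, and $\mathcal E$ is transparent in $\mathcal K$. So $\mathcal K$ is quasisymmetric, and we may assume that it is given by a triple $(G,u,t)$ as in (F4).

As an abelian category, $\mathcal K$ consists of the comodules over the coalgebra of functions on $G$. Since $\mathcal K$ is finite, this coalgebra is finite-dimensional. By Kostant's theorem (see [AEG, §2.3]) the dual Hopf superalgebra is $\mathbb C\Gamma\ltimes\Lambda(U)$. Here $\Gamma$ is a finite group and $U=\operatorname{Lie}G$ is purely odd and abelian. Thus $t_{12}$ and $t_{23}$ commute, and $\Phi(2t_{12},2t_{23})=1$.

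The tensor subcategory $\mathcal E$ consists of the objects annihilated by a Hopf ideal. This ideal lies in the radical, since $\mathcal E$ contains all simple objects. The quotient is cocommutative and is generated by $\Gamma$ and the image of $U$. By Kostant's theorem it equals $\mathbb C\Gamma\ltimes\Lambda(U/V)$ for a $\Gamma$-submodule $V\subset U$.

The double braiding $\exp 2t$ is the identity on $N\otimes T$ for $N\in\mathcal K$ and $T\in\mathcal E$. Since $t$ is nilpotent, it acts there by zero. Taking for $N$ and $T$ the regular modules of the two algebras, we get $t\in U\otimes V$. By symmetry, $t\in V\otimes V$.

Choose a $\Gamma$-stable complement $W$ to $V$ in $U$. Then
$$\mathbb C\Gamma\ltimes\Lambda(U)=\bigl(\mathbb C\Gamma\ltimes\Lambda(W)\bigr)\ltimes\Lambda(V),$$
and the first factor maps isomorphically onto the quotient above. Regard $V$ as an odd object of $\mathcal E$ on which $W$ acts by zero. The decomposition identifies $\mathcal K$ with the tensor category of $\Lambda(V)$-modules in $\mathcal E$. Its braiding is that of $\mathcal E(V,t)$. $\square$

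THEOREM 4.1.2. *The centralizer of $\mathcal E$ in $\mathcal D$ is braided equivalent to a category $\mathcal A(V,t)$, by an equivalence identical on $\mathcal A$. The following conditions are equivalent:*

(a) *there is a projection of $\mathcal D$ onto $\mathcal A$;*

(b) *$\mathcal E$ is transparent in $\mathcal D$;*

(c) *for some $V$ and $t$ there is a braided equivalence $\mathcal D\simeq\mathcal A(V,t)$ identical on $\mathcal A$.*

*They hold whenever $\mathcal E$ is semisimple.*

*Proof.* The centralizer $\mathcal D_0$ of $\mathcal E$ contains $\mathcal A$ and $\mathcal K$, and $\mathcal E$ is transparent in it. Take $V$ and $t$ from Lemma 4.1.1 and put $\mathcal T=\mathcal A(V,t)$.

By (2), a module centralizes $X\in\mathcal A$ if and only if its underlying object does. So $\mathcal E$ is transparent in $\mathcal T$, and the centralizer of $\mathcal A$ in $\mathcal T$ is $\mathcal E(V,t)$. Apply Theorem 3.2.1 to $\mathcal D_0$, with $P$ the inclusion of trivial modules and $Q$ the equivalence of Lemma 4.1.1. We obtain a braided equivalence $\mathcal D_0\simeq\mathcal T$. This proves the first assertion, and shows that (b) implies (c).

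By (2), the forgetful functor $\mathcal A(V,t)\to\mathcal A$ is a projection, so (c) implies (a). Theorem 3.3.1 shows that (a) implies (b). The last assertion is Proposition 3.1.3 with $\mathcal F=\mathcal E$. $\square$

**4.2.** A tensor category has the *Chevalley property* if its semisimple objects form a tensor subcategory.

Consider triples $(\mathcal A,V,t)$ as in 2.3, with $\mathcal A$ a braided fusion category. An *equivalence* from $(\mathcal A,V,t)$ to $(\mathcal A_1,V_1,t_1)$ is a braided equivalence $F:\mathcal A\to\mathcal A_1$ together with an isomorphism $FV\simeq V_1$ taking $F(t)$ to $t_1$.

THEOREM 4.2.1. *The assignment $(\mathcal A,V,t)\mapsto\mathcal A(V,t)$ is a bijection from equivalence classes of triples to braided equivalence classes of braided finite tensor categories over $\mathbb C$ with the Chevalley property.*

*Proof.* The augmentation ideal $\Lambda^+$ of $\Lambda(V)$ is nilpotent, so it annihilates simple modules. Hence the semisimple objects of $\mathcal A(V,t)$ form exactly $\mathcal A$, and the Chevalley property holds. Equivalent triples clearly give equivalent categories. Surjectivity is Theorem 4.1.2 for the subcategory of semisimple objects.

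It remains to recover $V$ and $t$. The radical of a module $M$ is $M\Lambda^+$. The regular module is projective because $\mathcal A$ is semisimple, so it is the projective cover of $\underline1$. Its quotient $L$ by the second radical is an extension
$$0\to V\xrightarrow{\ \iota\ }L\xrightarrow{\ \epsilon\ }\underline1\to0 .$$
The action $L\otimes V\to L$ equals $\epsilon\otimes\iota$. Therefore the double braiding on $L\otimes L$ is
$$\exp 2t_{L,L}=\mathrm{id}+2\,(\iota\otimes\iota)\circ t\circ(\epsilon\otimes\epsilon).$$

A braided equivalence $\mathcal A(V,t)\to\mathcal A_1(V_1,t_1)$ takes $\mathcal A$ onto $\mathcal A_1$. It takes $(L,\epsilon)$ to a pair isomorphic to $(L_1,\epsilon_1)$, and hence $V$ to $V_1$. Since $\iota\otimes\iota$ is monic and $\epsilon\otimes\epsilon$ is epic, the last formula shows that it takes $t$ to $t_1$. $\square$

By Deligne's theorem (see [EGNO, §9.9]), the Müger center of $\mathcal A$ is $\operatorname{Rep}(\Gamma,u)$ for a finite group $\Gamma$ and a central element $u$ with $u^2=1$. In these terms $V$ is a representation of $\Gamma$ on which $u=-1$, and $t$ is an invariant skew-symmetric 2-tensor on it.

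## 5. The Majid–Radford theorem without a section

**5.1.** Let $(\mathcal C,\Psi)$ be a braided fusion category and $H$ a Hopf algebra in $\mathcal C$. The right modules form a finite tensor category $\mathcal C_H$, which contains $\mathcal C$ as the trivial modules.

Call a braiding $c$ on $\mathcal C_H$ *admissible* if $c_{X,M}=\Psi_{X,M}$ for every trivial $X$ and every $M$. Quasitriangular Hopf algebras and superalgebras give admissible braidings. So does any quantum braided group whose class $\mathcal O$ in [B, 2.6] contains all modules.

For a Hopf algebra epimorphism $p:H\to A$, the tensor subcategory $\mathcal C_A\subset\mathcal C_H$ inherits an admissible braiding. We say that $p$ and a Hopf algebra section $i$ form a *quantum group projection* if restriction along $i$ is a projection of $\mathcal C_H$ onto $\mathcal C_A$. For ordinary quantum groups this is exactly (1).

A *twist* is an invertible counital element $J:\underline1\to H\otimes H$ of the braided tensor product algebra such that
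$$(\Delta\otimes H)(J)\cdot(J\otimes\eta)=(H\otimes\Delta)(J)\cdot(\eta\otimes J).$$
Let $H^J$ be the algebra $H$ with comultiplication $J^{-1}\cdot\Delta\cdot J$. The action of $J$,
$$j_{M,N}=(\mu_M\otimes\mu_N)\circ(M\otimes\Psi_{N,H}\otimes H)\circ(M\otimes N\otimes J), \tag{4}$$
makes the identity functor a tensor equivalence $\mathcal C_H\simeq\mathcal C_{H^J}$. We transport the braiding along it. We say that $J$ is *trivial on $A$* if $(p\otimes p)\circ J=\eta\otimes\eta$.

The next lemma is the braided form of the usual reconstruction of a twist from an equivalence.

LEMMA 5.1.1. *Let $H$ and $H_1$ have admissible braidings, and let $p:H\to A$ and $p_1:H_1\to A$ be Hopf algebra epimorphisms with nilpotent kernels. Let $F:\mathcal C_H\to\mathcal C_{H_1}$ be a braided equivalence identical on $\mathcal C_A$. Then there are a twist $J$, trivial on $A$, and a Hopf algebra isomorphism $H_1\simeq H^J$ over $A$ which identifies the braidings.*

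*Proof.* The regular modules are projective because $\mathcal C$ is semisimple. The kernels are nilpotent, so $p$ and $p_1$ are projective covers of the module $A$. Hence there is a module isomorphism $\varphi:H_1\to F(H)$ over $A$.

For trivial $X$, the monoidal structure of $F$ gives $F(X\otimes M)\simeq X\otimes FM$. We obtain natural bijections
$$\operatorname{Hom}_{\mathcal C}(X,M)\simeq\operatorname{Hom}_H(X\otimes H,M)\simeq\operatorname{Hom}_{H_1}(X\otimes H_1,FM)\simeq\operatorname{Hom}_{\mathcal C}(X,FM).$$
The resulting isomorphism of underlying objects is the composite
$$M\xrightarrow{M\otimes\eta}M\otimes H_1\simeq F(M\otimes H)\xrightarrow{F(\mu_M)}FM,$$
where $M\otimes H$ is the free module. It commutes with tensoring by trivial modules on the left, and it is the identity for $M\in\mathcal C_A$. For $M=H$ it takes $\eta$ to $\varphi\circ\eta$.

Transport $F$ along this isomorphism. Then $F$ does not change underlying objects or morphisms, and $\varphi$ is unital. The structure isomorphisms $j_{M,N}:F(M\otimes N)\to FM\otimes FN$ satisfy $j_{X,M}=\mathrm{id}$ for trivial $X$.

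Each $\mu_M:M\otimes H\to M$ is now $H_1$-linear, whence $\mu_{FM}=\mu_M\circ(M\otimes\varphi)$. So $\varphi$ is an algebra isomorphism and $F$ is restriction along it. We identify the algebras $H_1$ and $H$.

Since $F$ preserves $c_{X,M}=\Psi_{X,M}$, we also have $j_{M,X}=\mathrm{id}$ for trivial $X$. The coherence of $j$ then gives
$$j_{X\otimes M,N}=X\otimes j_{M,N},\qquad j_{M,X\otimes N}=j_{M\otimes X,N}.$$
By naturality with respect to $\Psi_{X,M}$ it follows that
$$j_{M,X\otimes N}=(\Psi_{X,M}\otimes N)\circ(X\otimes j_{M,N})\circ(\Psi_{X,M}^{-1}\otimes N).$$

These formulas express $j$ on free modules through $j_{H,H}$. Put $J:=j_{H,H}\circ(\eta\otimes\eta)$. Apply naturality to $\mu_M$ and $\mu_N$, and compose with $M\otimes\eta\otimes N\otimes\eta$. The result is (4). The same argument for $j^{-1}$ gives an inverse of $J$.

The coherence of $j$ says that $J$ is a twist, and its $H_1$-linearity says that $\Delta\cdot J=J\cdot\Delta_1$. Finally, $j_{A,A}=\mathrm{id}$ shows that $J$ is trivial on $A$. $\square$

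**5.2.** An admissible braiding on $\mathcal C_A$ turns each module $M$ into a crossed module, with coaction $c_{A,M}\circ(\eta\otimes M)$. This is a braided functor, by the right-handed form of [B, Proposition 3.6.1].

So for an odd transparent $V\in\mathcal C_A$, the cross product $A\ltimes\Lambda(V)$ is a Hopf algebra in $\mathcal C$ [B, Theorem 4.1.2]. Its modules form the tensor category $(\mathcal C_A)_{\Lambda(V)}$. We write $A\ltimes_t\Lambda(V)$ for this Hopf algebra with the braiding of $\mathcal C_A(V,t)$, which is admissible by (2). It is the bosonization of $(\Lambda(V),\exp t)$.

THEOREM 5.2.1. *Let $H$ be a Hopf algebra in a braided fusion category $\mathcal C$ over $\mathbb C$, with an admissible braiding on $\mathcal C_H$. Let $p:H\to A$ be a Hopf algebra epimorphism with nilpotent kernel. The following conditions are equivalent:*

(a) *for some twist $J$ trivial on $A$, the morphism $p:H^J\to A$ belongs to a quantum group projection;*

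(b) *every transparent $A$-module is transparent as an $H$-module;*

(c) *for some twist $J$ trivial on $A$, some odd transparent $A$-module $V$ and some symmetric $t$, there is an isomorphism*
$$H^J\simeq A\ltimes_t\Lambda(V)$$
*over $A$ which identifies the braidings.*

*They hold whenever the Müger center of $\mathcal C_A$ is semisimple, and in particular whenever $\mathcal C_A$ is semisimple.*

*Proof.* A nilpotent ideal annihilates all simple modules, so Theorem 4.1.2 applies to $\mathcal C_A\subset\mathcal C_H$. It shows that (a) implies (b), and that (b) holds when the Müger center of $\mathcal C_A$ is semisimple.

Under (b) it gives a braided equivalence $\mathcal C_H\simeq\mathcal C_A(V,t)$ identical on $\mathcal C_A$. The kernel $A\otimes\Lambda^+$ of $A\ltimes\Lambda(V)\to A$ is nilpotent. So Lemma 5.1.1 yields (c).

Under (c), restriction along the inclusion of $A$ is the forgetful functor $\mathcal C_A(V,t)\to\mathcal C_A$. This is a projection, so (a) holds. $\square$

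Taking for $\mathcal C$ the category of vector spaces, we get the following.

COROLLARY 5.2.2. *Let $H$ be a finite-dimensional complex quasitriangular Hopf algebra whose radical is a Hopf ideal. Then $H$, together with its quasitriangular structure, is a twist of $(H/\operatorname{Rad}H)\ltimes_t\Lambda(V)$ for some $V$ and $t$.*

At the level of modules, the result also covers quantum braided groups with an arbitrary second comultiplication, in ambient categories that need not be semisimple.

COROLLARY 5.2.3. *Let $(H,\overline H,\mathcal R)$ be a quantum braided group in a braided finite tensor category $\mathcal C$ over $\mathbb C$. Let $p:H\to A$ be a Hopf algebra epimorphism with nilpotent kernel, and put $\mathcal A:=\mathcal C_A\cap\mathcal C_{\mathcal O(H,\overline H)}$. If the Müger center of $\mathcal A$ is semisimple, then $\mathcal C_{\mathcal O(H,\overline H)}\simeq\mathcal A(V,t)$ as braided categories, for some $V$ and $t$.*

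*Proof.* The category $\mathcal C_{\mathcal O(H,\overline H)}$ is braided and closed under tensor products and duals in $\mathcal C_H$ [B, 2.6 and 5.3]. Its defining identity passes to direct sums and subquotients. So it is a braided finite tensor category whose simple objects lie in $\mathcal A$, and Theorem 4.1.2 applies. $\square$

**5.3.** We end with three examples concerning the hypotheses of Theorem 5.2.1.

*The twist cannot be omitted.* Let $L$ be generated by a group-like element $g$ and an element $x$ with
$$g^4=1,\qquad gx=-xg,\qquad x^2=1-g^2,\qquad\Delta x=x\otimes1+g\otimes x .$$
By [Mas], $L$ is a cocycle deformation of the analogous Hopf algebra with $x^2=0$. The latter is cotriangular, by the form with $r(g,g)=-1$ which vanishes when either argument lies in the ideal generated by $x$. So $H=L^*$ is triangular and has the Chevalley property.

A Hopf algebra section of $H\to H/\operatorname{Rad}H$ would be dual to a retraction $L\to\mathbb C\langle g\rangle$. Since the target is commutative, this retraction would annihilate $x$, and hence $1-g^2$. That is impossible.

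*Nilpotency and characteristic zero cannot be omitted.* The epimorphism of group algebras $k[\mathbb Z_4]\to k[\mathbb Z_2]$, with $\mathcal R=1\otimes1$, satisfies (b). It has no Hopf algebra section, and a twist does not change the comultiplication of a commutative Hopf algebra. In characteristic $2$ its kernel is nilpotent.

*Condition (b) can fail for non-semisimple $A$.* In super vector spaces take $H=\Lambda(V)$, with $V$ odd of dimension two and $t\ne0$. Let $A=\Lambda(V/\ell)$ for a line $\ell$. The image of $t$ in $(V/\ell)^{\otimes2}$ is zero, so all $A$-modules are transparent over $A$. Its image in $V\otimes V/\ell$ is not zero, so the regular $A$-module is not transparent over $H$.

In the last example a Hopf algebra section exists, although no quantum group projection does. We do not know whether a Hopf algebra section always exists after a twist when (b) fails.
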